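\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[dvipsnames]{xcolor}
\usepackage{enumitem}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\vocab}[1]{\textbf{\textcolor{BrickRed}{\boldmath #1}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calP}{\mathcal P}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\far}{\mathrm{far}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

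\title{A Short Proof for Extremal $t$-intersecting Families of Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of permutations of $\{1,\dots,n\}$ is $t$-intersecting when every two
of its members agree in at least $t$ places. Saengrungkongka proved that for
$t<n-n^{5/7+\eps}$ and $n$ large, each largest such family is a copy of
$$\calA_k=\{\sigma:\sigma\text{ fixes at least }t+k\text{ of the points }1,\dots,t+2k\}$$
for some $k$, and that a family contained in no such copy has at most
$1-1/e+o(1)$ times the maximum size. Keller, Kupavskii, Lifshitz, and Sheinfeld
later removed the restriction on $t$. We give a short, self-contained proof of
Saengrungkongka's theorem, in which two extremal choices replace iterative spread
approximation and peeling. With a more careful final count, the proof works
whenever $n-t$ exceeds an absolute constant.
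\end{abstract}
\maketitle

\section{Introduction}
The Erd\H os--Ko--Rado Theorem \cite{EKR} says that for $n\geq 2r$, no family of
pairwise intersecting $r$-subsets of $[n]=\{1,\dots,n\}$ is larger than the
family of all $r$-sets through one point. Ahlswede and Khachatrian \cite{AK}
solved the more general problem in which every two sets must share $t$ points.
There the maximum is attained by taking, for a suitable $k$, all $r$-sets with at
least $t+k$ points in $[t+2k]$.

The same question can be asked in the set $\Sigma_n$ of permutations of $[n]$.
Call $\calF\subseteq\Sigma_n$ \vocab{$t$-intersecting} if any
$\sigma,\tau\in\calF$ satisfy $\sigma(i)=\tau(i)$ for at least $t$ indices $i$.
The natural examples are
$$\calA_k=\{\sigma\in\Sigma_n:\sigma\text{ has at least }t+k
\text{ fixed points in }[t+2k]\},\qquad 0\leq k\leq\tfrac{n-t}2,$$
and their \vocab{copies} $\alpha\calA_k\beta$, where $\alpha,\beta\in\Sigma_n$.
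Write $M=\max_k|\calA_k|$. Ellis, Friedgut, and Pilpel \cite{EFP} proposed that
these examples cannot be beaten.

\begin{conjecture}\label{conj:main}
Every $t$-intersecting family in $\Sigma_n$ has at most $M$ members, and each one
with exactly $M$ members is a copy of some $\calA_k$.
\end{conjecture}

Saengrungkongka \cite{Sae} proved the following theorem with $5/7$ in place of
$1/2$. Our purpose is to give a much simpler proof, and the wider range comes at
no cost.

\begin{theorem}\label{thm:main}
Let $\eps>0$, let $n>n_0(\eps)$, and let $1\leq t<n-n^{1/2+\eps}$. Every
$t$-intersecting family $\calF\subseteq\Sigma_n$ satisfies the following.
\begin{enumerate}[label=(\alph*)]
\item $|\calF|\leq M$.
\item If $\calF$ is not contained in a copy of any $\calA_k$, then
$|\calF|\leq\left(1-\frac1e+o(1)\right)M$.
\end{enumerate}
Here $o(1)$ tends to $0$ as $n\to\infty$, uniformly in $t$ and $\calF$.
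\end{theorem}

The assumption $n-t>n^{1/2+\eps}$ only shortens the last computation. In
Section~\ref{sec:extension} we replace it by the assumption that $n-t$ is large.

\subsection{Previous Work and Context}
Frankl and Deza \cite{FD} found the maximum size for $t=1$, and for $n-t$ fixed
and $n$ large. The extremal families for $t=1$ were identified in \cite{CK,LM}.
Ellis, Friedgut, and Pilpel \cite{EFP} treated fixed $t$ and large $n$ by
representation theory, and Ellis \cite{Ellis} obtained the stability statement
(b) in that setting.

Kupavskii and Zakharov \cite{KZ} reached $t=O(n/\log^2n)$ with their spread
approximation method, which grew out of the work of Alweiss, Lovett, Wu, and
Zhang \cite{ALWZ} on sunflowers. Keller, Lifshitz, Minzer, and Sheinfeld
\cite{KLMS} reached $t\leq cn$ by hypercontractivity, and Kupavskii \cite{Kup}
reached $t\leq(1-\eps)n$. The proof in \cite{Sae} builds on \cite{Kup}. It
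constructs a spread approximation iteratively, peels it into layers, and analyzes
one layer through a special tuple of its members. Small $t$ is covered by
quoting \cite{KZ}.

Keller, Kupavskii, Lifshitz, and Sheinfeld \cite{KKLS} then proved (a) and (b)
for large $n$ and every $t$, so the statement of Theorem~\ref{thm:main} is not
new. Their proof also rests on iterative spread approximation and peeling. It
treats three ranges of $n-t$ separately and quotes \cite{KLMS} for a fourth.

The proof below has no peeling, no iterated approximation, and no division into
ranges of $t$, and it uses no earlier intersection theorem. Its one standard tool
is a weak form of the spread lemma, whose short proof is included.

\subsection{Proof Outline}
Put $u=n-t$, regard permutations as subsets of $[n]^2$, and measure distance by
the size of the symmetric difference. A $t$-intersecting family is then a family
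of diameter at most $2u$, and the copies of the $\calA_k$ are balls of radius
$u$. We look for the center of the ball directly, through two extremal choices.
\begin{enumerate}[label=(\roman*)]
\item Given $\calG\subseteq\calF$, choose the sphere containing the most members
of $\calG$, where a sphere of radius $\ell$ is discounted by the factor
$u^{-\ell/4}$. Call $a(\calG)=u-\ell$ the defect of $\calG$. The symmetric
differences between the center and the members on this sphere form a spread
family. It follows that two subfamilies with small defects have nearby centers.
\item Choose $\calG\subseteq\calF$ to maximize $a(\calG)|\calG|$. The members of
$\calG$ far from its center form a family with more than twice the defect, so
they make up at most half of $\calG$. The others are counted directly. Thus every
subfamily with positive defect has size $o(M)$.
\end{enumerate}
A large $\calF$ therefore has defect $0$, and all but $o(M)$ of its members lie
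in a ball of radius $u$. A derangement count finishes the proof.

Several ingredients come from earlier work. Obtaining spreadness from a maximal
choice, and using it to find two members with small intersection, is the basic
mechanism of \cite{KZ,Kup,Sae}. In \cite{KKLS}, following the use of moved points
in \cite{FD}, a permutation is encoded by what amounts to its symmetric
difference with the identity. The new point in (i) is that the center ranges over
all subsets of $[n]^2$. Step (ii) does the job of the iterations in
\cite{FK,Sae,KKLS}. The final count is adapted from \cite{Ellis,Sae}.

\subsection{Organization of this paper}
Section~\ref{sec:prelim} fixes notation and proves two preliminary lemmas.
Section~\ref{sec:approx} carries out (i) and (ii), and
Section~\ref{sec:conclusion} deduces Theorem~\ref{thm:main}.
Section~\ref{sec:extension}, which is not needed for Theorem~\ref{thm:main},
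extends it to all large $n-t$.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and Convention}
Elements of $[n]^2$ are called \vocab{cells}, and $\sigma\in\Sigma_n$ is
identified with the set of cells $\{(i,\sigma(i)):i\in[n]\}$. A \vocab{partial
permutation} is a set of cells with no two in the same row or column. The
\vocab{distance} between $X,Y\subseteq[n]^2$ is $|X\sd Y|$. Our standing
assumption is that
$$\boxed{t\geq1,\text{ and }u:=n-t\text{ exceeds a sufficiently large absolute constant.}}$$

For $\sigma\in\Sigma_n$ and $T\subseteq[n]^2$ we have
\begin{equation}\label{eq:dist}
|\sigma\sd T|=n-|T|+2|T\setminus\sigma|.
\end{equation}
Taking $T$ to be a permutation shows that members of a $t$-intersecting family
are at distance at most $2u$ from each other. The identity also gives the
following description of the extremal families.

\begin{observation}\label{obs:ball}
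If $T$ is a partial permutation of size $t+2k$ with $k\geq0$, then
$$\{\sigma\in\Sigma_n:|\sigma\sd T|\leq u\}
=\{\sigma\in\Sigma_n:|T\setminus\sigma|\leq k\},$$
and this family is a copy of $\calA_k$.
\end{observation}

We write $d_m$ for the number of derangements of $[m]$. Recall that
$d_m\geq m!/3$ for $m\geq2$ and that $d_m/m!\to1/e$. A partial permutation of
$[m]$ extends to a permutation, so at least $d_m$ permutations of $[m]$ are
disjoint from it.

\subsection{Bounds on \texorpdfstring{$|\calA_k|$}{|Ak|}}
For $0\leq k\leq u/2$, let
$$f(k)=\binom{t+2k}{k}(u-k)!.$$

\begin{lemma}\label{lem:sizes}
\begin{enumerate}[label=(\alph*)]
\item We have $f(k)/3\leq|\calA_k|\leq f(k)$.
\item If $T$ is a partial permutation and $0\leq a\leq u$ is an integer, then at
most $3(4e/u)^aM$ permutations are at distance exactly $u-a$ from $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Fix $t+k$ points of $[t+2k]$ and permute the other $u-k$ points of $[n]$.
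Every member of $\calA_k$ arises in this way, and no member arises twice if we
use only derangements of the other points.

(b) Suppose there is such a permutation. By \eqref{eq:dist}, all of them miss the
same number $k$ of cells of $T$, and $|T|=t+a+2k$. In particular $a+2k\leq u$.
Their number is at most
$$\binom{t+a+2k}{k}(u-k-a)!
=f(k)\cdot\prod_{i=1}^a\frac{t+2k+i}{t+k+i}\cdot\frac{(m-a)!}{m!},
\qquad\text{where }m=u-k\geq\frac u2.$$
The product is at most $2^a$. The $a$ largest factors of $m!$ multiply to at
least $(m!)^{a/m}\geq(m/e)^a\geq(u/(2e))^a$. Finally, $f(k)\leq3M$ by (a).
\end{proof}

\subsection{Spread Families}
\begin{definition}
A nonempty family $\calP$ of subsets of a finite set is \vocab{$\rho$-spread} if
every set $X$ is contained in at most $\rho^{-|X|}|\calP|$ members of $\calP$.
\end{definition}

A subfamily containing at least half of a $\rho$-spread family is
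$(\rho/2)$-spread. The next lemma is a standard consequence of the spread lemma
of \cite{ALWZ} and its refinements. For completeness we prove it by the minimal
fragment argument of Park and Pham \cite{PP}; see also \cite{Rao}.

\begin{lemma}[Spread Lemma]\label{lem:spread}
Let $L\geq1$, $h=\lfloor\log_2L\rfloor+1$, and $\rho\geq32h^2$. If $\calP$ and
$\calP'$ are $\rho$-spread families of subsets of a finite set, all of size at
most $L$, then some $P\in\calP$ and $P'\in\calP'$ are disjoint.
\end{lemma}
\begin{proof}
Choose independently a uniformly random $P\in\calP$ and sets $W_1,\dots,W_h$,
each of which contains each point independently with probability $p=1/(2h)$. Let
$\calP_i$ consist of the sets $Y$ such that $|Y|\leq L/2^i$ and
$Y\cup W_1\cup\dots\cup W_i$ contains a member of $\calP$. Let $E_i$ be the event
that $P$ contains a member of $\calP_i$. Then $E_0$ always holds, and $E_h$ says
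that $W_1\cup\dots\cup W_h$ contains a member of $\calP$.

Condition on $W_1,\dots,W_{i-1}$. For each set $Z$ containing a member of
$\calP_{i-1}$, fix one such member $\chi(Z)$. Suppose $E_{i-1}$ holds and $E_i$
fails. Take a minimal $X\subseteq P$ for which $Z=X\cup W_i$ contains a member of
$\calP_{i-1}$. Minimality gives $X=\chi(Z)\setminus W_i$. Since
$X\notin\calP_i$, its size $j$ satisfies $j>L/2^i\geq|\chi(Z)|/2$. So for given
$Z$ and $j\geq 1$ there are at most $4^j$ possibilities for $X\subseteq\chi(Z)$,
and for each of them
$$\mathbb P(W_i=Z\setminus X\text{ and }X\subseteq P)\leq\mathbb P(W_i=Z)\,(p\rho)^{-j}.$$
Summing over $X$, $Z$, and $j$ gives
$\mathbb P(E_{i-1}\setminus E_i)\leq\sum_{j\geq1}(4h)^{-j}\leq1/(3h)$. Hence
$\mathbb P(E_h)\geq2/3$.

Points lie in $W_1\cup\dots\cup W_h$ independently, each with probability at most
$1/2$. Thus a uniformly random subset $W$ contains a member of $\calP$ with
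probability at least $2/3$. Likewise, its complement contains a member of
$\calP'$ with probability at least $2/3$. For some $W$ both happen.
\end{proof}

\section{Approximation by a Ball}\label{sec:approx}
In this section we fix a nonempty $t$-intersecting family
$\calF\subseteq\Sigma_n$ and prove that it nearly fits inside one of the
conjectured extremal families.

\begin{theorem}\label{thm:approx}
There is a copy $\calB$ of some $\calA_k$ with
$|\calF\setminus\calB|\leq48e\,u^{-1/4}M$.
\end{theorem}

\subsection{Centers and Defects}
Put $r=u^{1/4}$. For $\calG\subseteq\calF$, $T\subseteq[n]^2$, and an integer
$\ell\geq0$, let
$$\calG_{T,\ell}=\{\sigma\in\calG:|\sigma\sd T|=\ell\}.$$

\begin{definition}\label{def:center}
For each nonempty $\calG\subseteq\calF$, fix a pair $(T,\ell)$ that maximizes
$$r^{-\ell}\,|\calG_{T,\ell}|.$$
We call $T$ the \vocab{center} of $\calG$, the integer $a(\calG)=u-\ell$ its
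\vocab{defect}, and the sets $\sigma\sd T$ with $\sigma\in\calG_{T,\ell}$ its
\vocab{petals}.
\end{definition}

\begin{lemma}\label{lem:petals}
The petals of $\calG$ form an $r$-spread family of sets of size at most $2u$, and
the center of $\calG$ is a partial permutation.
\end{lemma}
\begin{proof}
If $X\subseteq\sigma\sd T$, then $\sigma\sd(T\sd X)=(\sigma\sd T)\setminus X$. So
the number of petals containing a set $X$ with $|X|\leq\ell$ is at most
$|\calG_{T\sd X,\,\ell-|X|}|$. By the choice of $(T,\ell)$, this is at most
$r^{-|X|}|\calG_{T,\ell}|$, which proves spreadness.

In particular, each cell lies in fewer than half of the petals. Any two cells of
$T$ therefore lie in a common permutation, so $T$ is a partial permutation. Also,
two independent random petals share at most $\ell/2$ cells on average, so some
two petals are at distance at least $\ell$. This is also the distance between the
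corresponding members of $\calF$, so $\ell\leq2u$.
\end{proof}

The next lemma is the main use of the intersection hypothesis.

\begin{lemma}\label{lem:centers}
If $\calG,\calG'\subseteq\calF$ have centers $T,T'$ and defects $a,a'$, then
$$|T\sd T'|\leq\tfrac43(a+a').$$
In particular, taking $\calG'=\calG$ shows that defects are nonnegative.
\end{lemma}
\begin{proof}
Let $S=T\sd T'$. A random petal of $\calG$ contains at most $|S|/r$ cells of $S$
on average. By Markov's inequality, at least half of the petals contain at most
$2|S|/r$ cells of $S$, and these petals form an $(r/2)$-spread family. The same
holds for $\calG'$. Since $u$ is large, Lemma~\ref{lem:spread} applies to these
two families with $L=2u$ and $\rho=r/2$. It gives disjoint petals $P=\sigma\sd T$
and $P'=\sigma'\sd T'$, each containing at most $2|S|/r$ cells of $S$. Now
$\sigma\sd\sigma'=(P\cup P')\sd S$, so
$$2u\geq|\sigma\sd\sigma'|=|P|+|P'|+|S|-2|(P\cup P')\cap S|
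\geq 2u-a-a'+\Big(1-\frac8r\Big)|S|.$$
As $r\geq32$, the lemma follows.
\end{proof}

\begin{corollary}\label{cor:far}
Let $\calG\subseteq\calF$ have center $T$ and defect $a$, and put
$$\calG^{\far}=\{\sigma\in\calG:|\sigma\sd T|>u+2a\}.$$
If $\calG^{\far}$ is nonempty, then $a(\calG^{\far})>2a$.
\end{corollary}
\begin{proof}
Let $T'$ and $a'$ be the center and defect of $\calG^{\far}$. Some
$\sigma\in\calG^{\far}$ is at distance $u-a'$ from $T'$. The triangle inequality
and Lemma~\ref{lem:centers} give
$$u+2a<|\sigma\sd T|\leq u-a'+\tfrac43(a+a'),$$
which rearranges to $a'>2a$.
\end{proof}

\subsection{Families with Positive Defect}
\begin{proposition}\label{prop:defect}
Every nonempty $\calG\subseteq\calF$ satisfies
$a(\calG)\,|\calG|\leq48e\,u^{-1/4}M$.
\end{proposition}
\begin{proof}
It suffices to treat a subfamily $\calG$ that maximizes $a(\calG)|\calG|$. Let
$T$ be its center and $a$ its defect; we may assume $a\geq1$. By
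Corollary~\ref{cor:far} and the maximality of $\calG$, we have
$|\calG^{\far}|\leq|\calG|/2$. Definition~\ref{def:center} gives
$|\calG_{T,j}|\leq r^{j-(u-a)}|\calG_{T,u-a}|$ for every $j$. Therefore
$$\frac{|\calG|}2\leq\sum_{j=0}^{u+2a}|\calG_{T,j}|
\leq2r^{3a}\,|\calG_{T,u-a}|
\leq6\big(4e\,u^{-1/4}\big)^aM,$$
where the last step is Lemma~\ref{lem:sizes}(b), which applies because $T$ is a
partial permutation. Since $ax^a\leq x$ for $0\leq x\leq1/2$, we conclude that
$a|\calG|\leq12\cdot4e\,u^{-1/4}M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
If $a(\calF)\geq1$, then Proposition~\ref{prop:defect} bounds $|\calF|$ itself,
and any $\calB$ works. Otherwise $a(\calF)=0$, so the center $T$ of $\calF$ is at
distance exactly $u$ from some permutation. By \eqref{eq:dist}, $|T|=t+2k$ for an
integer $k\geq0$. By Observation~\ref{obs:ball}, the permutations within distance
$u$ of $T$ form a copy $\calB$ of $\calA_k$. The family
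$\calF\setminus\calB=\calF^{\far}$ is empty or has positive defect by
Corollary~\ref{cor:far}, so Proposition~\ref{prop:defect} gives the bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:conclusion}
It remains to show that a single member of $\calF$ outside the ball excludes
about a $1/e$ fraction of the ball.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (b) implies part (a). So let $\calF$ be $t$-intersecting and not contained
in a copy of any $\calA_k$. We may assume $|\calF|\geq M/2$. By
Theorem~\ref{thm:approx}, after relabeling rows and columns there is a $k$ with
\begin{equation}\label{eq:close}
|\calF\setminus\calA_k|=o(M).
\end{equation}
Put $s=t+2k$, $m=u-k\geq u/2$, and $T=\{(1,1),\dots,(s,s)\}$. The first two steps
below use only that $u$ is large.

\medskip\noindent\textbf{Bounding $k$.}
By \eqref{eq:close} we have $|\calA_k|\geq M/3$. If $k\geq1$, then
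Lemma~\ref{lem:sizes}(a) gives $f(k-1)\leq3M\leq9f(k)$, while
\begin{equation}\label{eq:ratio}
\frac{f(k-1)}{f(k)}=\frac{k(s-k)(m+1)}{s(s-1)}\geq\frac{ku}{4s}.
\end{equation}
Hence, whether or not $k=0$,
\begin{equation}\label{eq:k}
k/s\leq36/u.
\end{equation}

\medskip\noindent\textbf{Excluding permutations.}
Fix $\tau\in\calF\setminus\calA_k$ and a set $Q\subseteq T\setminus\tau$ of $k+1$
cells. Let $D$ be any $k$-subset of $T\setminus Q$. The set $T\setminus D$ has
$t+k$ cells and contains $Q$, so at most $t-1$ of its cells belong to $\tau$. Its
unused rows and columns form an $m\times m$ board. At least $d_m$ completions of
$T\setminus D$ to a permutation $\sigma$ avoid the cells of $\tau$ on this board.
Each such $\sigma$ lies in $\calA_k$, but not in $\calF$, because
$|\sigma\cap\tau|\leq t-1$.

Discard the completions that use a cell of $D$. Such a cell must lie in
$D\setminus\tau$, and each cell is used at most $(m-1)!$ times. The remaining
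completions satisfy $T\setminus\sigma=D$, so different sets $D$ give different
permutations. Thus
\begin{equation}\label{eq:excluded}
|\calA_k\setminus\calF|\geq\sum_{D\in\binom{T\setminus Q}{k}}
\big(d_m-|D\setminus\tau|\,(m-1)!\big).
\end{equation}

\medskip\noindent\textbf{Conclusion.}
Since $u>n^{1/2+\eps}$, \eqref{eq:k} gives $k\leq36n/u=o(u)$. So each term of
\eqref{eq:excluded} is at least $d_m-k(m-1)!=(1/e-o(1))\,m!$. A random $k$-subset
of $T$ meets $Q$ with probability at most $k(k+1)/s\leq36(k+1)/u=o(1)$, so there
are $(1-o(1))\binom sk$ terms. Therefore
$$|\calA_k\setminus\calF|\geq\left(\tfrac1e-o(1)\right)f(k)
\geq\left(\tfrac1e-o(1)\right)|\calA_k|.$$
Together with \eqref{eq:close}, this gives
$|\calF|\leq\left(1-\frac1e+o(1)\right)M$.
\end{proof}

\section{Extension to All Large \texorpdfstring{$n-t$}{n-t}}\label{sec:extension}
When $u=O(\sqrt n)$, the index $k$ may be comparable to $u$, and
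\eqref{eq:excluded} has to be evaluated more precisely. In this section, $o(1)$
tends to $0$ as $u\to\infty$, uniformly in all other parameters.

\begin{theorem}\label{thm:extension}
Both conclusions of Theorem~\ref{thm:main} hold whenever $t\geq1$ and $n-t$
exceeds an absolute constant, with $o(1)\to0$ as $n-t\to\infty$.
\end{theorem}
\begin{proof}
We keep the notation of Section~\ref{sec:conclusion}, together with
\eqref{eq:close}--\eqref{eq:excluded}.

First we estimate $|\calA_k|$. At most $\binom s{k-1}(m-1)!\leq f(k)/m$ of its
members miss fewer than $k$ cells of $T$. By inclusion--exclusion, the number
that miss exactly $k$ cells is
$$\binom sk\sum_{i=0}^k(-1)^i\binom ki(m-i)!
=f(k)\sum_{i=0}^k\frac{(-1)^i}{i!}\prod_{j=0}^{i-1}\frac{k-j}{m-j}.$$
Each product lies in $[0,1]$, and it equals $(k/m)^i+o(1)$ for fixed $i$. Hence
\begin{equation}\label{eq:asymptotic}
|\calA_k|=\big(e^{-k/m}+o(1)\big)f(k).
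\end{equation}
The same computation applies to $\calA_{k-1}$ when $k\geq1$, and then
\eqref{eq:ratio} and \eqref{eq:k} give $|\calA_{k-1}|=(1+o(1))(km/s)|\calA_k|$.
So in all cases
\begin{equation}\label{eq:theta}
M\geq(1-o(1))\,\theta\,|\calA_k|,\qquad\text{where }\theta=\max(1,km/s).
\end{equation}

Next we evaluate \eqref{eq:excluded}. Since $k/s=O(1/u)$ and $k\leq u$, the
number of terms is
$$\binom sk\prod_{i=0}^{k-1}\Big(1-\frac{k+1}{s-i}\Big)=\binom sk e^{-k^2/s+o(1)}.$$
Any $\sigma\in\calF\cap\calA_k$ shows that
$|T\setminus\tau|\leq|T\setminus\sigma|+|\sigma\setminus\tau|\leq k+u\leq2u$.
Each cell of $T$ lies in a $k/s$ fraction of its $k$-subsets, so \eqref{eq:k}
gives $\sum_D|D\setminus\tau|\leq72\binom sk$. The subtracted terms in
\eqref{eq:excluded} thus total at most $72f(k)/m$. Using \eqref{eq:asymptotic},
we obtain
$$|\calA_k\setminus\calF|\geq\big(e^{-1-k^2/s}-o(1)\big)f(k)
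\geq\big(e^{-1-k^2/s+k/m}-o(1)\big)|\calA_k|.$$
Since $k\leq m$, we have
$1+\frac{k^2}s-\frac km=1+\frac km\left(\frac{km}s-1\right)\leq\theta$. Now
\eqref{eq:close} and \eqref{eq:theta} yield
$$|\calF|\leq(1-e^{-\theta})|\calA_k|+o(M)
\leq\frac{1-e^{-\theta}}{\theta}M+o(M)\leq\left(1-\tfrac1e+o(1)\right)M,$$
because $(1-e^{-x})/x$ is decreasing and $\theta\geq1$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:extension} recovers the main theorem of \cite{KKLS} except when
$n-t$ is bounded, a case we do not treat. There the maximum size for large $n$
was already found by Frankl and Deza \cite{FD}.
\end{remark}

\end{document}
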